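# HYPERBOLIC 3-MANIFOLDS WITH MANY CUSPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A hyperbolic 3-manifold with many cusps has large volume and needs many ideal tetrahedra. This paper concerns the rates at which these two quantities must grow. Unless stated otherwise, hyperbolic manifolds are connected and complete, with finite volume. When convenient, we truncate their cusps and regard them as compact. We write $V_3=1.0149\ldots$ and $V_8=3.6638\ldots$ for the volumes of the regular ideal tetrahedron and octahedron.

Let $v_n$ be the least volume of an orientable hyperbolic 3-manifold with $n$ cusps. Agol [4] conjectured that $v_n/n$ converges to $V_8$. To our knowledge, it was not known that this sequence converges at all. Our main theorem settles the question of convergence and identifies the limit as an infimum over individual manifolds. We do not determine its numerical value, so that part of Agol's conjecture remains open.

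**Theorem 1.1.** *The sequence $v_n/n$ converges. Its limit $v$ is the infimum of $\mathrm{vol}(W)/c$, where $W$ is an orientable hyperbolic 3-manifold containing a non-separating, properly embedded, 2-sided surface that misses $c\ge1$ of its cusps. Moreover, there is a constant $C$ such that $v_n\ge vn-C$ for all $n$.*

**Corollary 1.2.** *The following are equivalent:*

(i) *$v_n/n\to V_8$;*

(ii) *the sequence $v_n-nV_8$ is bounded;*

(iii) *every orientable hyperbolic 3-manifold with a non-separating, properly embedded, 2-sided surface that misses $c$ cusps has volume at least $cV_8$.*

The case $c=1$ of (iii) follows from Theorem 3.5 of [4]. Our next result shows that all three statements become false if orientability is dropped.

**Theorem 1.3.** *For every $n\ge3$, there is a non-orientable hyperbolic 3-manifold with exactly $n$ cusps that is triangulated by $10\lceil (n-1)/3\rceil$ regular ideal tetrahedra.*

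The volume per cusp of these manifolds tends to $10V_3/3=3.383\ldots$, which is less than $V_8$.

Adams and Sherman [3] studied the least number $\sigma(n)$ of ideal hyperbolic tetrahedra needed to build a hyperbolic 3-manifold with $n$ cusps, and the corresponding number $\sigma_{\rm or}(n)$ for orientable manifolds. They proved that, for $n\ge5$,
$$2n-1\le\sigma(n)\le\sigma_{\rm or}(n)\le4n-4,\qquad \sigma_{\rm or}(n)\ge2n.$$
Theorem 1.3 lowers the coefficient in the upper bound for $\sigma(n)$ from $4$ to $10/3$. We also raise the coefficient in the lower bound for $\sigma_{\rm or}(n)$.

**Theorem 1.4.** *If an orientable hyperbolic 3-manifold with $n$ cusps is triangulated by $t$ non-degenerate ideal hyperbolic tetrahedra, then $t\ge(5n-9)/2$.*

The bound $v_n\ge nV_3$ is due to Adams [2]. The bound $v_n\le(n-1)V_8$ for $n\ge 2$ comes from cyclic covers of the Whitehead link complement, an observation credited to Venzke in [4]. The values of $v_1$, $v_2$ and $v_4$ were found by Cao and Meyerhoff [7], Agol [4] and Yoshida [15]. The use of Perelman's work to control volume under drilling originates with Agol, Storm, Thurston and Dunfield [5]; see also [13].

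The paper is arranged as follows. In Section 2, we show that drilling a suitable null-homologous knot produces a hyperbolic manifold with cyclic covers to which all the original cusps lift. In Section 3, we show that this can be done at bounded cost in volume, and we deduce Theorem 1.1. In Section 4, we construct the manifolds of Theorem 1.3 from a block of five tetrahedra. In Section 5, we prove Theorem 1.4 by counting edges. Section 6 contains some questions.

## 2. Cyclic covers of a drilled manifold

Let $W$ be an orientable hyperbolic 3-manifold, and fix some of its cusps. A non-separating 2-sided surface missing these cusps determines, by intersection number, a non-trivial homomorphism $\phi\colon\pi_1(W)\to\mathbb Z$ that vanishes on their fundamental groups. Conversely, any such $\phi$ is induced by a map to the circle that is constant on these cusps. The inverse image of a generic point then misses them and has a non-separating component. So we may work with homomorphisms instead of surfaces.

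From now on, $v$ denotes the infimum in Theorem 1.1.

**Lemma 2.1.** *Suppose that $\phi\colon\pi_1(W)\to\mathbb Z$ is non-trivial and vanishes on $c\ge1$ cusps. Then $v_n\le\lceil n/c\rceil\,\mathrm{vol}(W)$ for all $n$.*

*Proof.* We may assume that $\phi$ is surjective. Let $k=\lceil n/c\rceil$. Each of the $c$ cusps has $k$ lifts to the $k$-fold cyclic cover determined by $\phi$. So this cover has at least $n$ cusps. By Thurston's Dehn surgery theorem (see Chapter E of [6]), any surplus cusps may be filled to give a hyperbolic manifold of smaller volume. $\square$

It follows that
$$\limsup v_n/n\le v. \tag{1}$$
The Whitehead link complement has volume $V_8$, and linking number with one component vanishes on the other cusp. Hence
$$v\le V_8\qquad\text{and}\qquad v_n\le nV_8. \tag{2}$$

A manifold that realises $v_n$ need not admit a useful homomorphism to $\mathbb Z$. We create one by drilling. The knot below is not assumed to be a geodesic.

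**Proposition 2.2.** *Let $M$ be an orientable hyperbolic 3-manifold with $n\ge2$ cusps. Let $\delta$ be a null-homologous knot in $M$ that represents a loxodromic element, and let $X$ be its exterior. Then $X$ is irreducible and has incompressible boundary. Its JSJ decomposition has a hyperbolic piece $W$ with $\mathrm{vol}(W)\ge vn$.*

*Proof.* A sphere in $X$ bounds a ball in $M$. This ball cannot contain $\delta$, so $X$ is irreducible. An irreducible orientable 3-manifold with a compressible boundary torus is a solid torus. Since $\partial X$ is disconnected, it is therefore incompressible.

Let $T$ be a JSJ torus of $X$. If $T$ were incompressible in $M$, it would be parallel to a component of $\partial M$. The product region could not contain $\delta$, which is loxodromic, and so $T$ would be boundary parallel in $X$. Hence $T$ is compressible in $M$. As $M$ is irreducible, $T$ bounds a submanifold $Y_T$, disjoint from $\partial M$, that is either a solid torus or contained in a ball.

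Thus every JSJ torus separates $M$ and has all of $\partial M$ on one side. So $\partial M$ lies in a single JSJ piece $W$. This piece is not Seifert fibred. For otherwise, fibres in two components of $\partial M$ would be homotopic essential curves in distinct cusps of $M$. By Thurston's hyperbolisation theorem [12], $W$ is hyperbolic.

Since $\delta$ is null-homologous, it has a Seifert surface disjoint from $\partial M$. Intersection number with this surface is a homomorphism $\phi\colon\pi_1(X)\to\mathbb Z$. It vanishes on $\partial M$ and sends a meridian of $\delta$ to $\pm1$.

We claim that $\phi$ is non-trivial on $W$. Let $Y$ be the component of $\mathrm{cl}(M-W)$ containing $\delta$. It is either a regular neighbourhood of $\delta$ or some $Y_T$. It does not lie in a ball, so it is a solid torus. The winding number $m$ of $\delta$ in $Y$ is non-zero, because $\delta$ is homotopically non-trivial. A meridian of $Y$ lies in $W$, and is homologous in $X$ to $\pm m$ times a meridian of $\delta$. This proves the claim.

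So $W$ has a non-trivial homomorphism to $\mathbb Z$ that vanishes on $n$ cusps. By the definition of $v$, we have $\mathrm{vol}(W)\ge vn$. $\square$

## 3. Bounding the cost of drilling

Write $\|N\|$ for the simplicial volume of a closed 3-manifold $N$. We need the following consequence of Perelman's work (see [5] and Section 93 of [9]).

**Theorem 3.1.** *If a closed orientable Riemannian 3-manifold $N$ has scalar curvature $R\ge-6$, then its volume is at least $V_3\|N\|$.*

This has a well-known integral form, which allows us to alter a metric locally. Set $R_-=\max(-R,0)$.

**Corollary 3.2.** *For any Riemannian metric on a closed connected orientable 3-manifold $N$,*
$$V_3\|N\|\le\int_N (R_-/6)^{3/2}.$$

*Proof.* We may assume that $\|N\|>0$. By the solution of the Yamabe problem [10], the given metric $g$ is conformal to a metric $u^4g$ of constant scalar curvature. The constant is negative, since otherwise rescaling would contradict Theorem 3.1. Normalise it to be $-6$. Then $-8\Delta u+Ru=-6u^5$. Multiplying by $u$ and integrating gives
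$$6\int u^6\le\int R_-u^2\le\Big(\int R_-^{3/2}\Big)^{2/3}\Big(\int u^6\Big)^{1/3}.$$
The volume of $u^4g$ is $\int u^6$, which is therefore at most $\int(R_-/6)^{3/2}$. Now apply Theorem 3.1 to $u^4g$. $\square$

We next find a place to drill. We use the upper half-space model $\mathbb C\times(0,\infty)$ of $\mathbb H^3$, with basepoint $o=(0,2)$.

**Lemma 3.3.** *Let $M$ be an orientable hyperbolic 3-manifold with $n$ cusps and volume at most $nV_8$. Then $M=\mathbb H^3/\Gamma$, where $\Gamma$ contains*
$$p=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad q=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad 1\le|b|\le9,$$
*and the injectivity radius at $o$ is bounded below by a universal positive constant.*

*Proof.* At each parabolic fixed point, take the open horoball on whose boundary the shortest translation in the stabiliser has Euclidean length $3$. Suppose that these horoballs are pairwise disjoint. They then project to $n$ disjoint cusp neighbourhoods. Each has boundary area at least $9\sqrt3/2$, and hence volume at least $9\sqrt3/4>3.89>V_8$. This contradicts the hypothesis.

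So two of the horoballs meet. Conjugate $\Gamma$ so that their centres are $\infty$ and $0$, and so that $p$ is a shortest translation fixing $\infty$. Let $q$ be a shortest translation fixing $0$. The first horoball is the region above height $1/3$, and the second has Euclidean diameter $3/|b|$. Hence $|b|\le9$.

By Shimizu's lemma, every element of $\Gamma$ that does not fix $\infty$ has lower left entry of modulus at least $1$. In particular, $|b|\ge1$. Such an element also moves $o$ to a point of height at most $1/2$. The remaining non-trivial elements are translations of length at least $1$. This bounds the injectivity radius at $o$. $\square$

**Proposition 3.4.** *Let $M_j$ be a sequence of orientable hyperbolic 3-manifolds, where $M_j$ has $n_j\ge2$ cusps and volume at most $n_jV_8$. Then, after passing to a subsequence, $vn_j-\mathrm{vol}(M_j)$ is bounded above.*

*Proof.* Write $M_j=\mathbb H^3/\Gamma_j$ as in Lemma 3.3, with parameter $b_j$. We use compactness of the space of pointed hyperbolic manifolds with a lower bound on the injectivity radius at the basepoint (see Chapter E of [6]). After passing to a subsequence, $b_j\to b$ and $\Gamma_j$ converges geometrically to a torsion-free discrete group $\Gamma$. This group contains $p$ and the matrix $q$ with parameter $b$. The manifold $M_\infty=\mathbb H^3/\Gamma$ may have infinite volume.

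Let $\alpha$ and $\beta$ be based loops in $M_\infty$ representing $p$ and $q$. Choose a smooth knot $\delta$ freely homotopic to $[\alpha^3,\beta]$, with closed tubular neighbourhoods $N\subset\mathrm{int}(N')$. Let $Z$ be a compact connected submanifold whose interior contains $\alpha$, $\beta$, $N'$ and the image of the homotopy.

For large $j$, geometric convergence provides embeddings $f_j\colon Z\to M_j$ under which the pulled-back metrics converge smoothly to that of $M_\infty$. The loops $f_j(\alpha)$ and $f_j(\beta)$ represent elements converging to $p$ and $q$. The knot $\delta_j=f_j(\delta)$ is homotopic to a commutator, so it is null-homologous. The trace of this commutator converges to
$$\mathrm{tr}\,[p^3,q]=2+9b^2,$$
which has modulus at least $7$. So $\delta_j$ is loxodromic for large $j$. Proposition 2.2 therefore applies to $X_j=M_j-f_j(\mathrm{int}(N))$, and gives a hyperbolic JSJ piece $W_j$ with $\mathrm{vol}(W_j)\ge vn_j$.

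We now put a metric on the compact manifold $X_j$ that is a product near its boundary. Fix a metric $h$ on $N'-\mathrm{int}(N)$ that is a product near $\partial N$. Fix also a smooth function $\chi$ on this set, with values in $[0,1]$, equal to $1$ near $\partial N$ and to $0$ near $\partial N'$. If $g_j$ is the hyperbolic metric on $M_j$, replace it on $f_j(N'-\mathrm{int}(N))$ by the push-forward of
$$\chi h+(1-\chi)f_j^*g_j.$$
These metrics converge smoothly on a fixed compact set. So the integral of $(R_-/6)^{3/2}$ over this region is at most some constant $C_0$, independent of $j$.

On each cusp of $M_j$, the metric is $dr^2+e^{-2r}g_T$, where $g_T$ is flat. Fix a positive smooth function $\psi$ on $[0,1]$ that equals $e^{-r}$ near $0$ and is constant near $1$. Truncate the cusp at $r=L+1$, and on $[L,L+1]$ use the metric
$$dr^2+e^{-2L}\psi(r-L)^2g_T.$$
Its scalar curvature is bounded independently of $L$, and its volume tends to zero as $L\to\infty$. Choose $L$, depending on $j$, so that these regions together contribute at most $1$ to the integral of $(R_-/6)^{3/2}$.

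Elsewhere, the metric is hyperbolic and the integrand is $1$. The metric extends smoothly to the double $DX_j$, so Corollary 3.2 gives
$$V_3\|DX_j\|\le2\big(\mathrm{vol}(M_j)+C_0+1\big).$$
Simplicial volume is additive under gluing along incompressible tori, and a hyperbolic piece contributes its volume divided by $V_3$ (see [11]). Hence $V_3\|DX_j\|\ge2\,\mathrm{vol}(W_j)$. We conclude that
$$vn_j\le\mathrm{vol}(W_j)\le\mathrm{vol}(M_j)+C_0+1.\qquad\square$$

*Proof of Theorem 1.1.* Suppose that $vn_j-v_{n_j}\to\infty$ for some sequence $n_j\ge2$. By (2), manifolds realising $v_{n_j}$ satisfy the hypotheses of Proposition 3.4, and this gives a contradiction. So there is a constant $C$ with $v_n\ge vn-C$ for all $n$. Together with (1), this shows that $v_n/n\to v$. $\square$

*Proof of Corollary 1.2.* Statement (iii) says that $v\ge V_8$. By (2) and Theorem 1.1, this is equivalent to (i). If it holds, then $nV_8-C\le v_n\le nV_8$, which gives (ii). Clearly, (ii) implies (i). $\square$

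## 4. Non-orientable examples

In this section, we prove Theorem 1.3. The building block is a quotient of the minimally twisted five-chain link complement, cut along two thrice-punctured spheres. The triangulation of that link complement by ten regular ideal tetrahedra is well known (see [8]), and cutting and regluing along such spheres goes back to Adams [1]. We will describe the block directly.

For $1\le i\le5$, let $\Delta_i$ be a regular ideal tetrahedron whose vertices are labelled by $\{1,\dots,5\}-\{i\}$. Let $F_{ij}$ be the face of $\Delta_i$ opposite the vertex labelled $j$. Let $s$ be the transposition $(4\ 5)$. Call the pairs $\{2,3\}$ and $\{4,5\}$ *free*.

Whenever $\{i,j\}$ is not free, glue $F_{ij}$ to $F_{s(j)s(i)}$ by the isometry that sends the vertex labelled $a$ to the vertex labelled $s(a)$. The map $(i,j)\mapsto(s(j),s(i))$ is an involution, and it fixes $(i,j)$ only when $\{i,j\}=\{4,5\}$. So this rule pairs off sixteen faces. Let $B$ be the resulting space. It is connected, since $\Delta_1$ is glued to each of the other tetrahedra.

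**Lemma 4.1.** *The space $B$ is a complete non-orientable hyperbolic 3-manifold with totally geodesic boundary. Its boundary consists of the thrice-punctured spheres*
$$P=F_{45}\cup F_{54}\qquad\text{and}\qquad Q=F_{23}\cup F_{32}.$$
*In each of these, the two triangles are joined along their edges by maps preserving labels.*

*Proof.* For distinct $i$, $j$, $k$, let $(i,j,k)$ denote the edge $F_{ij}\cap F_{ik}$ of $\Delta_i$, together with the instruction to leave through $F_{ij}$. If $\{i,j\}$ is not free, then one step around the edge is
$$(i,j,k)\longmapsto(s(j),s(k),s(i)).$$

*Case 1.* The set $\{i,j,k\}$ contains no free pair.

It then contains exactly one of $4$ and $5$, so it differs from its image under $s$. The walk visits six distinct edges of the tetrahedra and closes up. The return map on labels is $s^6$, which is the identity. We obtain an interior edge, not identified with itself in reverse, with total angle $2\pi$.

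*Case 2.* The set $\{i,j,k\}$ contains a free pair.

It contains only one. After renaming indices, every such edge occurs in a walk
$$(i,j,k)\longmapsto(s(j),s(k),s(i))\longmapsto(k,i,j),$$
where $\{i,k\}$ is free. This walk starts at $F_{ik}$ and ends at $F_{ki}$. Its total angle is $\pi$, and its effect on labels is $s^2$, which is the identity. This gives the description of the boundary.

Each gluing map matches the standard horospherical cross-sections of the regular ideal tetrahedra. Hence the structure is complete.

Finally, orient the $\Delta_i$ as the faces of an oriented 4-simplex. Since $s$ is odd, every gluing is incompatible with these orientations. The gluings $F_{12}\to F_{21}$, $F_{25}\to F_{42}$ and $F_{41}\to F_{15}$ form a cycle of odd length. So $B$ is non-orientable. $\square$

**Lemma 4.2.** *The ideal vertices of $B$ fall into exactly four classes: those labelled $1$, those labelled $2$, those labelled $3$, and those labelled $4$ or $5$.*

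*Proof.* The gluings preserve labels up to $s$, so they do not mix these four sets. Write $a_i$ for the vertex of $\Delta_i$ labelled $a$.

The gluings of the faces of $\Delta_1$ identify every vertex labelled $2$ with $2_1$, and every vertex labelled $3$ with $3_1$. The gluings of $F_{24}$, $F_{25}$ and $F_{34}$ identify all the vertices labelled $1$. The gluings of the faces of $\Delta_1$ also identify $4_1$ with $5_2$, $5_3$ and $5_4$, and identify $5_1$ with $4_2$, $4_3$ and $4_5$. Lastly, the gluing of $F_{25}$ identifies $4_2$ with $5_4$. $\square$

*Proof of Theorem 1.3.* Let $k=\lceil(n-1)/3\rceil$, and take $2k$ copies $B_1,\dots,B_{2k}$ of $B$, indexed cyclically. For each $r$, glue $B_{2r-1}$ to $B_{2r}$ along $P$, and glue $B_{2r}$ to $B_{2r+1}$ along $Q$, using the identity maps. The result is a non-orientable hyperbolic 3-manifold made of $10k$ regular ideal tetrahedra.

The punctures of $P$ have labels $1,2,3$, and those of $Q$ have labels $1,4,5$. By Lemma 4.2, the cusps are therefore as follows:

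- two for each of the $k$ gluings along $P$, with labels $2$ and $3$;
- one for each of the $k$ gluings along $Q$, with labels $4$ and $5$;
- one containing all the vertices labelled $1$.

So there are $3k+1$ cusps.

Let $m=3k+1-n$. Since $n\ge3$, we have $0\le m\le k$. Replace $m$ of the gluings along $Q$ by the isometry that exchanges the labels $1$ and $4$ in each triangle. At such a gluing, the class $\{4,5\}$ on either side is joined to both the class $\{4,5\}$ and the class $1$ on the other side. So each replacement merges one cusp with the cusp labelled $1$, and changes no others. Exactly $n$ cusps remain. $\square$

**Remark 4.3.** Take $m=0$. Then the manifolds above are the cyclic covers of the one with $k=1$ that are determined by a homomorphism onto $\mathbb Z$. This homomorphism vanishes on three cusps, whereas the volume for $k=1$ is $10V_3<3V_8$. So (iii) of Corollary 1.2 fails for non-orientable manifolds already when $c=3$.

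## 5. Counting edges

Let $M=\mathbb H^3/\Gamma$ be orientable and triangulated as in Theorem 1.4. Since $\chi(M)=0$, the triangulation has exactly $t$ edges.

Call an edge a *loop* if both of its ends lie in the same cusp. Call a face a *cone* if two of its sides are the same edge of $M$ and this edge is not a loop. The vertex between these two sides is the *apex* of the cone, and the third side is its *base*. The base is a loop, and its ends lie in a different cusp from the apex.

**Lemma 5.1.** *Each loop is the base of at most two cones.*

*Proof.* Lift the loop to the geodesic from $\infty$ to $0$. A cone with this base lifts to an ideal triangle with vertices $\infty$, $0$ and $z$. Some $g\in\Gamma$ takes the side $z\infty$ to the side $z0$. Since $z$ and $0$ represent different cusps, $g(z)=z$ and $g(\infty)=0$. As $M$ is orientable, $g$ is parabolic.

Any two elements of $\Gamma$ taking $\infty$ to $0$ differ by a translation fixing $\infty$. So they can all be written as
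$$\begin{pmatrix}0&-1/c\\c&d\end{pmatrix}$$
with the same value of $c$. Such an element is parabolic only when $d=\pm2$. There are therefore at most two choices for $g$. Each determines $z$, and hence the cone. $\square$

We combine this with a count of the edges that accompany each new vertex, of a kind familiar for simplicial triangulations (compare [14]).

*Proof of Theorem 1.4.* Order the tetrahedra so that each, after the first, shares a face with an earlier one. Suppose that the first meets $r$ distinct cusps. Its edges include at least $r(r-1)/2$ distinct edges of $M$ that are not loops.

Let $x$ be one of the other $n-r$ cusps, and let $\Delta$ be the first tetrahedron with a vertex at $x$. The face that $\Delta$ shares with an earlier tetrahedron has no vertex at $x$. So the three edges of $\Delta$ at $x$ lead to cusps that have already appeared. Let $e(x)\in\{1,2,3\}$ be the number of distinct edges of $M$ among them. None is a loop, and none is counted for any other cusp or for the first tetrahedron.

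Let $c(x)$ be the number of cones with apex at $x$. We claim that
$$e(x)+c(x)/2\ge5/2.$$
This is clear if $e(x)=3$. If $e(x)=2$, then one face of $\Delta$ is a cone with apex at $x$, and the claim follows.

If $e(x)=1$, then all three faces of $\Delta$ at $x$ are such cones. They are distinct faces of $M$. For if two were identified, the identification would fix the lifted apex, and so would act on a horosphere there as a translation. It would take one side of a non-degenerate Euclidean triangle to another, which is impossible. Hence $c(x)\ge3$, and the claim is proved.

By Lemma 5.1, there are at least $\sum_x c(x)/2$ loops. Therefore
$$t\ \ge\ \frac{r(r-1)}2+\frac{5(n-r)}2\ =\ \frac{5n-9+(r-3)^2}{2}\ \ge\ \frac{5n-9}{2}.\qquad\square$$

## 6. Further questions and remarks

### 6.1. The value of the limit

By Corollary 1.2, if Agol's conjecture is false, then a single manifold and a single surface in it witness the failure. By Remark 4.3, any proof of the conjecture must use orientability. The first case beyond Agol's theorem is the following.

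**Question 6.1.** If an orientable hyperbolic 3-manifold has a non-separating 2-sided surface that misses two cusps, must its volume be at least $2V_8$?

The constant $C$ in Theorem 1.1 comes from a compactness argument, and we have not estimated it.

### 6.2. The number of tetrahedra

An ideal tetrahedron has volume at most $V_3$. So Agol's conjecture would imply that $\sigma_{\rm or}(n)\ge3.6\,n$ for large $n$. With Theorem 1.3, this would show that $\sigma$ and $\sigma_{\rm or}$ grow at different rates.

**Question 6.2.** Is $\sigma(n)\sim10n/3$? Is $\sigma_{\rm or}(n)\sim4n$?
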